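\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corI}{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\kt}{\mathcal T}
\newcommand{\kx}{\mathcal X}
\newcommand{\ky}{\mathcal Y}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Existence of semi-stable sheaves]{Conditions for the existence of
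semi-stable sheaves on curves in a smooth surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an effective divisor on a smooth complex projective surface, with
arbitrary singularities and multiplicities. We give a necessary and sufficient
numerical condition for $D$ to be the support of a semi-stable sheaf, for every
polarization and every Euler characteristic, provided no multiple component of
$D$ is a smooth rational curve of self-intersection $\leq-3$. If the canonical
class has degree $\leq0$ on the multiple components, we do the same for stable
sheaves. The conditions have the form of the theorems of Kac and Crawley-Boevey
on quivers. Neither hypothesis can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{cycle}, or Fitting support, of a one-dimensional coherent sheaf on a
smooth projective surface $S$ is an effective divisor, in general reducible and
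non-reduced. Taking the cycle maps the Simpson moduli spaces of such sheaves to
the Hilbert scheme of curves of $S$. The fibre over a smooth connected curve is
its Jacobian. This article determines which fibres are non-empty, and which
ones contain a stable sheaf.

For nodal curves the question belongs to the theory of compactified Jacobians
\cite{OS}. For primitive multiple curves, Dr\'ezet \cite{Dr} gave sufficient
conditions for the existence of (semi-)stable sheaves of certain local types.
Exact conditions, type by type, were later obtained for ribbons \cite{CK},
\cite{SV} and for the global nilpotent cone \cite{Bo}. Stable sheaves on a class
of reducible non-reduced curves, the extended ADE curves, are classified in
\cite{CKLR}. For an arbitrary divisor, Yuan \cite{Yu} bounded the dimension of
the fibre from above. Non-emptiness of the whole moduli space has been studied
on special surfaces, such as $\PP^2$ \cite{LP} and K3 surfaces \cite{Yo}.

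Here the surface, the singularities, the multiplicities and the polarization are
arbitrary, subject to a condition on the multiple components. We prescribe the
cycle of the sheaf and not its local type, so our results do not contain those
of \cite{Dr}, \cite{SV}, \cite{Bo}.

\subsection{Sheaves and stability}\label{intro1}

We work over $\C$, and $K$ denotes the canonical class of $S$. A \emph{sheaf} is
a coherent sheaf of dimension $\leq1$. Its cycle is $[F]=\sum m_C(F)\,C$, where
$m_C(F)$ is the length of $F$ at the generic point of the integral curve $C$.

A \emph{parameter} is a homomorphism $q$ from the group of $1$-cycles to $\R$.
Put
\[\theta(F)=\chi(F)-q([F]).\]
The sheaf $F$ is \emph{$q$-semi-stable} if $\theta(F)=0$ and $\theta(G)\leq0$
for all $G\subset F$. It is \emph{$q$-stable} if moreover $F\neq0$ and
$\theta(G)<0$ for $G\neq0,F$. For sheaves of cycle $D$ and Euler characteristic
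$\chi$, (semi-)stability in the sense of Simpson \cite{Si} with respect to an
ample divisor $H$ is the case
\[q(Z)=\chi\,\frac{H\cdot Z}{H\cdot D}\ .\]
We write $M_q(D)$ for the moduli space of $q$-semi-stable sheaves of cycle $D$,
and $M^s_q(D)$ for its stable locus.

\subsection{Roots}\label{intro2}

Let $D$ be a non-zero effective divisor and $p(D)=1+\frac12D\cdot(D+K)$ its
arithmetic genus. A \emph{decomposition} of $D$ is an expression of $D$ as a sum
of at least two non-zero effective divisors. A component is \emph{multiple} if
its multiplicity is at least $2$. A \emph{$(-n)$-curve} is a smooth rational
curve of self-intersection $-n$. A $(-2)$-curve $C$ defines the reflection
$s_C(Z)=Z+(Z\cdot C)C$.

We say that $D$ is \emph{of fibre type} if it is connected and $D\cdot C=0$ for
all its components $C$. We say that $D$ is \emph{fundamental} if
\begin{itemize}
\item[(a)] $D$ is connected;
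\item[(b)] $D\cdot C\geq0$ for every multiple component $C$ which is a
$(-1)$-curve or a $(-2)$-curve;
\item[(c)] $D$ is not of the form $mA$ with $m\geq2$, $A$ of fibre type and
$K\cdot A<0$.
\end{itemize}
Finally $D$ is a \emph{root} if there are non-zero effective divisors
$D=D_0,D_1,\ldots,D_k$, $k\geq 0$, such that $D_k$ is fundamental and
$D_{j+1}=s_{C_j}(D_j)$ for some $(-2)$-curve $C_j$ with $D_j\cdot C_j<0$. This is
a finite test on the multiplicities, genera and intersection numbers of the
components. A root $D$ is a \emph{$q$-root} if $q(D)\in\Z$.

We shall use two hypotheses on $D$, the second of which implies the first.
\begin{itemize}
\item[(H1)] No multiple component of $D$ is a $(-n)$-curve with $n\geq3$.
\item[(H2)] $K\cdot C\leq0$ for every multiple component $C$ of $D$.
\end{itemize}
Both pass to subdivisors and are preserved by reflections. If $-K$ is nef, they
hold for every $D$. This covers del Pezzo, K3, Enriques, abelian and bielliptic
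surfaces.

\subsection{Main results}\label{intro3}

In \ref{theoA} we prove:

\begin{thmA}
Let $D$ satisfy {\rm(H1)} and let $q$ be any parameter. There is a
$q$-semi-stable sheaf of cycle $D$ if and only if $D$ is a sum of $q$-roots.
\end{thmA}

If $\chi$ is prime to $H\cdot D$, Simpson's parameter is not an integer on any
$Z$ with $0<Z<D$. Hence:

\begin{corI}
Suppose that $S$ contains no $(-n)$-curve with $n\geq3$. Let $\beta$ be a curve
class, $H$ an ample divisor and $\chi$ an integer prime to $H\cdot\beta$. The
cycles of the $H$-stable sheaves of class $\beta$ and Euler characteristic $\chi$
are exactly the roots of class $\beta$. In particular the non-emptiness of the
moduli space and the image of its support morphism do not depend on $H$ or
$\chi$.
\end{corI}

This is a set-theoretic counterpart, on a large class of surfaces, of the
$\chi$-independence theorems for del Pezzo surfaces \cite{MS}, \cite{Yu}. The
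criterion for stable sheaves, proved in \ref{theoB}, is the following.

\begin{thmB}
Let $D$ satisfy {\rm(H2)} and let $q$ be any parameter. There is a $q$-stable
sheaf of cycle $D$ if and only if $D$ is a $q$-root and
\[p(D)>p(D_1)+\cdots+p(D_s)\]
for every decomposition $D=D_1+\cdots+D_s$ into $q$-roots. In this case
$\dim M^s_q(D)=p(D)$.
\end{thmB}

Two implications need no hypothesis (\ref{necess} and \ref{general}):

\begin{thmC}
Let $D$ be any non-zero effective divisor. If $M_q(D)$ is non-empty, then $D$ is
a sum of $q$-roots. If $D_1\cdot D_2>0$ for every decomposition $D=D_1+D_2$ in
which $D_1$ and $D_2$ have no common component of positive geometric genus, then
$M_q(D)$ is non-empty for every $q$ with $q(D)\in\Z$.
\end{thmC}

We show in \ref{examples} that one double $(-3)$-curve is enough to make Theorem
A and $\chi$-independence fail, and that (H2) cannot be replaced by (H1) in
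Theorem B. We do not obtain an exact criterion outside these hypotheses.

When all the components are $(-2)$-curves, our roots are the positive roots of
the Kac--Moody algebra with Cartan matrix $(-C_i\cdot C_j)$ (see \ref{weyl}).
Theorem A is thus an analogue of Kac's theorem \cite{Ka}. The condition of
Theorem B is the one found by Crawley-Boevey \cite{CB} for simple modules over
deformed preprojective algebras. Its multiplicative version solves the
Deligne--Simpson problem \cite{CBS}, \cite{CBH}, \cite{Sh}. We borrow from these
works the plan of reducing to a fundamental region by reflections and then
excluding a short list of exceptional cases. Their results are not used in the
proofs.

\subsection{Plan of the next chapters}

Chapter 2 collects elementary facts on sheaves and on numerical connectedness.

Chapter 3 describes the effect of reflections and blow-ups on stable sheaves.

Chapter 4 deals with deformations of the support. Its main point is a smoothing
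theorem for non-reduced divisors.

Chapter 5 contains the proofs of Theorems A and B and of the existence statement
of Theorem C, followed by examples.

\section{Preliminaries}

\subsection{Pure sheaves}\label{pure}

A pure sheaf of cycle $D$ is an $\ko_D$-module, and has a locally free resolution
of length one on $S$. For two sheaves $F,G$ on $S$ we have
\begin{equation}\label{RR}
\sum_i(-1)^i\dim\Ext^i(F,G)=-[F]\cdot[G],\qquad
\Ext^2(F,G)=\Hom(G,F(K))^* .
\end{equation}

The definitions of \ref{intro1}, and the rest of this paragraph, make sense on
any projective curve. The $q$-semi-stable sheaves are pure. They form an abelian
category of finite length, whose simple objects are the stable sheaves. A
projective curve carries line bundles with any prescribed degrees on its
components. Hence the existence of a (semi-)stable sheaf of given cycle is not
affected if an integer-valued parameter is added to $q$. We call this
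\emph{twisting}.

On the subsheaves of a sheaf $F$, the function $\theta$ is bounded above and
takes its values in finitely many cosets of $\Z$. Let $h(F)\geq0$ be its maximum.
Since $\theta(G+G')+\theta(G\cap G')=\theta(G)+\theta(G')$, there is a largest
subsheaf $F^+$ with $\theta(F^+)=h(F)$. Put $F^-=F/F^+$. Every quotient of $F^+$
has $\theta\geq0$, and every non-zero subsheaf of $F^-$ has $\theta<0$. In
particular $F^-$ is pure. We write $|F|=\sum_Cm_C(F)$.

\begin{lem}\label{restr}
Let $F$ be a $q$-stable sheaf of cycle $D$, let $A$ be an effective divisor, and
suppose that $Z=[F_{|A}]$ is non-zero.

{\rm1.} If $Z\neq D$ and $q(Z)\in\Z$, then $A\cdot(D-Z)\geq2$.

{\rm2.} If $A\cdot C=0$ for every component $C$ of $D$, then $F$ is an
$\ko_A$-module.
\end{lem}

\begin{proof}
Let $N\subset F$ be the subsheaf killed by the ideal of $A$. The exact sequence
\[0\to N(-A)\to F(-A)\to F\to F_{|A}\to0\]
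gives $[N]=Z$ and $\theta(F_{|A})-\theta(N)=A\cdot(D-Z)$. In case 1,
$\theta(F_{|A})$ is a positive integer and $\theta(N)$ is a negative integer. In
case 2, $F(-A)\to F$ is a non-surjective morphism of stable sheaves, so it is
zero.
\end{proof}

\subsection{Moduli spaces}\label{moduli}

For sheaves of cycle $D$, (semi-)stability depends only on the position of the
finitely many numbers $q(Z)$, $0\leq Z\leq D$, with respect to the integers. So
we may take $q$ rational and, after twisting, positive on the components of $D$.
Then $q$ is proportional to the degree of an ample line bundle on the scheme $D$,
and $M_q(D)$ is an open and closed part of a Simpson moduli space.

Yuan's theorem \cite[Theorem 1.1]{Yu} states that, for an integral curve $C$ with
$K\cdot C\leq0$, the stack of pure sheaves of cycle $mC$ has dimension at most
$p(mC)-1$. For $m=1$ this holds without any condition on $K\cdot C$ \cite{AIK}.

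\begin{lem}\label{yuan}
If $D$ satisfies {\rm(H2)}, the moduli space of simple pure sheaves of cycle $D$
has dimension at most $p(D)$.
\end{lem}

\begin{proof}
We argue as in \cite[Corollary 1.3]{Yu}. Write $D=\sum m_iC_i$. A pure sheaf of
cycle $D$ is an iterated extension of pure sheaves of cycles $m_iC_i$. Between
pure sheaves without a common component, $\Hom$ and $\Ext^2$ vanish, so
(\ref{RR}) computes $\Ext^1$. The stack therefore has dimension at most
\[\sum_i(p(m_iC_i)-1)+\sum_{i<j}m_im_j\,C_i\cdot C_j=p(D)-1.\]
A simple sheaf has automorphism group $\C^*$, whence the result.
\end{proof}

\subsection{Numerical connectedness}

Let $W=\sum m_iC_i$ be an effective divisor with components $C_i$, and let
$X=\sum t_im_iC_i$ with $t_i\in\R$. Expanding both sides gives
\begin{equation}\label{zar}
X\cdot(W-X)=\sum_it_i(1-t_i)\,m_i\,W\cdot C_i+
\sum_{i<j}(t_i-t_j)^2m_im_j\,C_i\cdot C_j .
\end{equation}
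This contains \emph{Zariski's lemma}: if $W$ is connected and $X$ involves only
components orthogonal to $W$, then $X^2\leq0$, with equality only if $X$ is
proportional to $W$.

A divisor $D$ is \emph{$k$-connected} if $D_1\cdot D_2\geq k$ for every
decomposition $D=D_1+D_2$. We call $D$ \emph{dominant} if it is connected and
\[K\cdot C\leq0\leq D\cdot C\qquad\text{for every multiple component }C.\]
By adjunction, an integral curve with $K\cdot C\leq0$ and $C^2<0$ is a
$(-1)$-curve or a $(-2)$-curve. So a fundamental divisor satisfying (H2) is
dominant.

A \emph{Kodaira cycle} is an indivisible divisor of fibre type whose components
are orthogonal to $K$. It is either an integral curve of arithmetic genus $1$, or
the minimal imaginary root of an affine Dynkin diagram of $(-2)$-curves. It is
dominant, and it is $2$-connected because the intersection form is even on its
components.

\begin{lem}\label{conn}
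A dominant divisor $D$ is either $1$-connected, or equal to $mA$ with $m\geq2$
and $A$ indivisible of fibre type. In the second case, $K\cdot A<0$ or $A$ is a
Kodaira cycle.
\end{lem}

\begin{proof}
Apply (\ref{zar}) to $W=D=D_1+D_2$ and $X=D_1$. If $0<t_i<1$, then $C_i$ is
multiple, so all the terms are $\geq0$. If they all vanish, the $t_i$ have a
common value in $(0,1)$. Then $D$ is divisible and of fibre type, and
$K\cdot C_i\leq 0$ for all $i$.
\end{proof}

The next lemma is close to \cite[Appendix]{CFM}, and plays the role of
\cite[Theorem 8.1]{CB}.

\begin{lem}\label{classif}
Let $D$ be dominant and $1$-connected, with no component which is a $(-1)$-curve
orthogonal to $D$. Let $D=D_1+D_2$ be a decomposition with $D_1\cdot D_2=1$, in
which $D_1$ and $D_2$ have a common component. Then one of $D_1,D_2$, say $A$,
satisfies $2A\leq D$, and either

{\rm(a)} $A$ is of fibre type and $A\cdot D=1$, or

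{\rm(b)} $D=2A$ and $A^2=1$.
\end{lem}

\begin{proof}
Put $A=\min(D_1,D_2)$ and $D_i=A+B_i$. Then $2A\leq D$, so the components of $A$
are multiple in $D$. From $1=A\cdot(D-A)+B_1\cdot B_2$ we get $B_1\cdot B_2=0$
and
\[1=A\cdot(D-A)=A^2+A\cdot B_1+A\cdot B_2 .\]
If $B_i\neq0$, then $2A\cdot B_i=B_i\cdot(D-B_i)>0$.

We have $A^2=A\cdot D-1\geq-1$. Suppose $A^2=-1$. Then all the components of $A$
are orthogonal to $D$, and they have negative square by Zariski's lemma. As
$K\cdot A$ is odd, one of them is a $(-1)$-curve, which is excluded. So
$A^2\geq0$, and one of the $B_i$ vanishes. If both vanish we are in case (b).

Otherwise $A^2=0$ and $A\cdot D=1$. For a component $C$ of $A$,
\[1\leq(2A-C)\cdot(D-2A+C)=2+4A\cdot C-D\cdot C-C^2\leq4+4A\cdot C .\]
Hence $A\cdot C\geq0$, and equality holds since $A^2=0$. If $A$ were the disjoint
union of $A_1$ and $A_2$, we would have
$1=A\cdot(D-A)=\sum_i A_i\cdot(D-A_i)\geq2$. So $A$ is connected.
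\end{proof}

Call $D$ \emph{weakly connected} if $D_1\cdot D_2>0$ for every decomposition
$D=D_1+D_2$ without a common component of positive arithmetic genus.

\begin{lem}\label{pieces}
Let $D$ be weakly connected and satisfy {\rm(H1)}. Let $C$ be a component of
multiplicity $m$ with $p(C)\geq1$. Then $D=D_1+\cdots+D_m$, where each $D_j$ is
weakly connected and contains $C$ with multiplicity one.
\end{lem}

\begin{proof}
Choose $m$ such divisors $D_j$ with sum $D'\leq D$ as large as possible; the
choice $D_j=C$ shows that there are some. Suppose $D'\neq D$. Since $D$ is weakly
connected, there are a component $\Gamma$ of $D-D'$ and an index $j$ such that
either $D_j\cdot\Gamma>0$, or $\Gamma\leq D_j$ and $p(\Gamma)\geq1$. Note that
$\Gamma\neq C$. We reach a contradiction by showing that $D_j+\Gamma$ is weakly
connected.

Let $D_j+\Gamma=A+B$ be a decomposition without a common component of positive
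arithmetic genus. We may assume that $\Gamma\leq B$ and $A\cdot\Gamma\geq0$. This
is clear if $\Gamma$ lies in only one of $A,B$. If it lies in both, it is smooth,
rational and multiple, so
$(A+B)\cdot\Gamma=D_j\cdot\Gamma+\Gamma^2\geq-1$ by (H1). Now if $B\neq\Gamma$,
then $A\cdot B\geq A\cdot(B-\Gamma)>0$. If $B=\Gamma$, then $A=D_j$, the first
alternative holds, and $A\cdot B>0$.
\end{proof}

\section{Reflections and blow-ups}

\subsection{Reflections}

The reflection functors of quiver theory are replaced here by the spherical
twists of Seidel and Thomas \cite{ST}.

\begin{prop}\label{reflect}
Let $C$ be a $(-2)$-curve with $q(C)\notin\Z$, and let $q'=q\circ s_C$. Then $D$
is the cycle of a $q$-semi-stable (resp.\ $q$-stable) sheaf if and only if
$s_C(D)$ is the cycle of a $q'$-semi-stable (resp.\ $q'$-stable) sheaf.
\end{prop}

\begin{proof}
After twisting, $0<q(C)<1$. Put $O=\ko_C(-1)$. The twist $T$ by $O$ is an
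autoequivalence of $D^b(S)$, with exact triangles
\[\RHom(O,F)\otimes O\to F\to TF,\qquad
T^{-1}F\to F\to\RHom(F,O)^*\otimes O .\]
We have $TO=O[-1]$ and $T\ko_C=\ko_C(-2)[1]$. The functor $T$ preserves $\chi$
and acts on cycles by $s_C$. So $\theta'(TF)=\theta(F)$, where $\theta'$ is
defined by $q'$. Consider the classes of pure sheaves
\begin{align*}
\kx&=\{F:\ \Hom(\ko_C,F)=\Hom(F,O)=0\},\\
\kx'&=\{F:\ \Hom(O,F)=\Hom(F,\ko_C(-2))=0\}.
\end{align*}

Let $F\in\kx$. Then $\Ext^2(O,F)=0$. The image of $\Hom(O,F)\otimes O\to F$ is a
vector bundle on $C$, generated by copies of $O$ and without sections. So it is a
sum of copies of $O$, and the map is injective. Hence $TF$ is a sheaf. Moreover
$\Hom(O,TF)=\Hom(O[1],F)=0$ and $\Hom(TF,\ko_C(-2))=\Hom(F,\ko_C[-1])=0$. The
first equality implies that $TF$ is pure, so $TF\in\kx'$. Dually, for
$F\in\kx'$ we have $\Ext^2(F,O)=0$, the map $F\to\Hom(F,O)^*\otimes O$ is
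surjective, and $T^{-1}F\in\kx$.

We have $\theta(O)<0<\theta(\ko_C)$ and $\theta'(\ko_C(-2))<0<\theta'(O)$. So the
$q$-semi-stable sheaves lie in $\kx$, and the $q'$-semi-stable ones in $\kx'$.
The same inequalities show that if $G\in\kx'$, the sheaves $G^+,G^-$ defined by
$\theta'$ lie in $\kx'$. Let $F$ be $q$-semi-stable and $G=TF$. Then
$0\to T^{-1}G^+\to F\to T^{-1}G^-\to0$ is an exact sequence of sheaves. Thus
$\theta'(G^+)\leq0$, and $G$ is $q'$-semi-stable. The same argument applies to
$T^{-1}$. So $T$ is an equivalence between the two abelian categories of
semi-stable sheaves, and it preserves their simple objects.
\end{proof}

\subsection{Blow-ups}

Let $\pi:S\to\bar S$ be the contraction of a $(-1)$-curve $E$. Using resolutions
of length one, we see that $\pi^*$ preserves pure sheaves and exact sequences of
pure sheaves. For $G$ pure, $R\pi_*\pi^*G=G$ and $[\pi^*G]=\pi^*[G]$.

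\begin{prop}\label{down}
Let $F$ be $q$-stable of cycle $D$, with $E\leq D$ and $D\cdot E=0$. Then
$q(E)\notin\Z$, and $\pi_*D$ is the cycle of a $(q\circ\pi^*)$-stable sheaf on
$\bar S$.
\end{prop}

\begin{proof}
After twisting, $0\leq q(E)<1$. As $D\neq E$, stability gives
$\Hom(F,\ko_E(-1))=0$ and $\Hom(\ko_E,F)=0$. By (\ref{RR}),
$\RHom(F,\ko_E(-1))=0$. If $q(E)=0$, the same argument gives
$\RHom(F,\ko_E(-2))=0$. Then $\Hom(F,\C_y)=0$ for $y\in E$, which is absurd.

By Orlov's decomposition of the derived category of a blow-up \cite{Or},
$F=L\pi^*\bar F$ for some $\bar F\in D^b(\bar S)$. The derived fibres of $\bar F$
are those of $F$. They lie in degrees $-1,0$ and vanish generically, so $\bar F$
is a pure sheaf. Its saturated subsheaves pull back to subsheaves of $F$, so it
is stable.
\end{proof}

\begin{prop}\label{up}
Let $\bar F$ be a $\bar q$-stable sheaf of cycle $\bar D$ on $\bar S$. For some
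$j\geq0$ there is a $(\bar q\circ\pi_*)$-stable sheaf of cycle $\pi^*\bar D-jE$.
\end{prop}

\begin{proof}
For $G\subset\pi^*\bar F$ we have $\pi_*G\subset\bar F$ and
$\chi(G)\leq\chi(\pi_*G)$. So $\theta(G)\leq0$, and equality forces $\pi_*G$ to
be $0$ or $\bar F$. Thus $\pi^*\bar F$ is semi-stable, and all its
Jordan--H\"older factors but one are supported on $E$.
\end{proof}

\begin{cor}\label{ratfibre}
If $A$ is of fibre type, $K\cdot A<0$ and $m\geq2$, no stable sheaf has cycle
$mA$.
\end{cor}

\begin{proof}
If $A$ has several components, they have negative square, so one of them is a
$(-1)$-curve. Contracting it and applying \ref{down} gives the same situation
with fewer components. If there is a single component $C$, then $C^2=0$ and
$C\simeq\PP^1$. By \ref{restr}, the sheaf would be a stable vector bundle of rank
$\geq2$ on $\PP^1$.
\end{proof}

\subsection{The necessary condition}

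\begin{prop}\label{necess}
The cycle $D$ of a $q$-stable sheaf $F$ is a $q$-root. If $D$ is not fundamental,
there is a $(-2)$-curve $C$ with $D\cdot C<0$ and $q(C)\notin\Z$. The cycle of a
$q$-semi-stable sheaf is a sum of $q$-roots.
\end{prop}

\begin{proof}
Conditions (a) and (c) of \ref{intro2} hold, the second by \ref{ratfibre}. Let
$C\neq D$ be a $(-1)$-curve, or a $(-2)$-curve with $q(C)\in\Z$. Let $G$ be the
line bundle on $C$ with $0\leq\theta(G)<1$. Then $\theta(G(K))\leq0$. Stability
gives $\Hom(G,F)=\Hom(F,G(K))=0$, so $D\cdot C\geq0$ by (\ref{RR}). This proves
the second assertion. The first follows from \ref{reflect} by induction on $D$,
and the third from the Jordan--H\"older filtration.
\end{proof}

\section{Deformations of the support}

\subsection{Specialization}

Let $R=\C[[t]]$. Let $\ky$ be a flat projective family of curves over $R$, with
special fibre $Y$ and geometric generic fibre $Y'$. By specialization of cycles,
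a parameter $q$ on $Y$ induces one on $Y'$, still written $q$.

\begin{lem}\label{special}
{\rm1.} If the special fibre of an $R$-flat sheaf on $\ky$ is $q$-semi-stable, so
is its geometric generic fibre.

{\rm2.} If $F'$ is $q$-semi-stable on $Y'$, there is a $q$-semi-stable sheaf on
$Y$ whose cycle is the specialization of $[F']$.

{\rm3.} Suppose that $Y$ is a divisor of $S$ and that $Y'$ is smooth and
connected. If the moduli space $U$ of semi-stable bundles of rank $r$ and Euler
characteristic $q(rY)$ on $Y'$ is non-empty, then $\dim M_q(rY)\geq\dim U$.
\end{lem}

\begin{proof}
For 1, take the flat limit of a destabilizing subsheaf.

Line bundles on $Y$ extend to $\ky$, because $H^2(\ko_Y)=0$. So, as in
\ref{moduli}, we may assume that $q$-semi-stability is Simpson semi-stability for
an embedding $\ky\subset\PP^N_R$. After a finite extension of $R$, $F'$ has a
flat model on $\ky$. By Langton's theorem \cite[Theorem 2.B.1]{HL}, this model
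has a subsheaf with the same generic fibre and a semi-stable special fibre. This
proves 2.

For 3, let $\mathbf M$ be the projective moduli space of semi-stable sheaves on
$\PP^N$ with the relevant Hilbert polynomial. The projective variety $U$ injects
into the geometric generic fibre of $\mathbf M\times\Spec R$. The special fibre
of the closure of its image has dimension $\dim U$. Each of its closed points is
the limit of a point of $U$. By the proof of 2, it is represented by a sheaf on
$Y$ of cycle $rY$.
\end{proof}

\subsection{Smoothing}

Smoothings of ribbons and of primitive multiple curves are constructed in
\cite{Go}, \cite{Dr2}. We need a statement for reducible divisors. The smoothing
is abstract, since $D$ need not move in $S$. The use of duality in the proof
follows \cite{CFHR}.

\begin{prop}\label{smooth}
A dominant $1$-connected divisor $D$ is a flat limit of smooth connected
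projective curves of genus $p(D)$. If $D$ is a Kodaira cycle, there is such a
family, over a smooth curve, whose total space is smooth.
\end{prop}

\begin{proof}
Let $B=D-D_{\rm red}$ and $\kt^1=\coker(T_{S|D}\to\ko_D(D))$. Differentiating a
local equation of $D$ shows that $\kt^1$ maps onto $\ko_B(D)$, with a kernel of
finite length.

\emph{Step 1. We have $H^1(\ko_B(D))=0$, and $H^1(\mm_x\ko_B(D))=0$ for a general
point $x$ of any component $C$ of $B$.}

Let $G$ be one of these two sheaves, and suppose $H^1(G)\neq0$. There is a
non-zero map $G\to\omega_B$. The schematic support of its image is a divisor $Z$
with $0<Z\leq B$. The image is isomorphic to $\ko_Z(D)$ or $\mm_x\ko_Z(D)$, and
has finite colength in $\omega_Z\subset\omega_B$. Now
\[\chi(\ko_Z(D))-\chi(\omega_Z)=Z\cdot(D-Z)-K\cdot Z\geq1 .\]
This excludes $G=\ko_B(D)$. In the other case it gives
\[x\in Z,\qquad Z\cdot(D-Z)=1,\qquad K\cdot Z=0,\qquad
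\mm_x\ko_Z(D)\simeq\omega_Z .\]
So $Z$ is smooth at $x$, and $\ko_Z(x)\simeq\ko_Z(D-Z-K)$. Suppose that this
happens, with the same $Z$, for infinitely many $x\in C$.

The components of $Z_0=Z-C$ are different from $C$, and orthogonal to $K$ and to
$D-Z$. The divisor $D-Z$ has the same support as $D$. By Zariski's lemma, $Z_0$
is supported on a negative definite configuration of $(-2)$-curves. Such a
configuration is rational \cite{Art}, so $h^0(\omega_{Z_0})=h^1(\ko_{Z_0})=0$.
On the other hand $Z^2=D\cdot Z-1\geq-1$ is even, so
$h^0(\omega_Z)\geq p(Z)\geq1$. The kernel of $\omega_Z\to\omega_{Z|C}$ is
$\omega_{Z_0}$. Hence $\omega_Z$ has a section which is non-zero at all but
finitely many of our points $x$. For such an $x$, Riemann--Roch gives
$h^0(\ko_Z(x))=h^0(\ko_Z)$, so every section of $\ko_Z(x)$ vanishes at $x$. This
contradicts $\ko_Z(x)\simeq\ko_Z(x')$ with $x'\neq x$.

\emph{Step 2.} By Step 1, $H^1(\kt^1)=0$, and $\kt^1$ has a section $\sigma$
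which generates it at the generic points of $D$. Embed $D$ in $\PP^N$ with
$H^1(\ko_D(1))=0$, and let $N_D$ be the normal bundle. Then
$H^1(T_{\PP^N|D})=0$ and $\kt^1=\coker(T_{\PP^N|D}\to N_D)$. So $H^1(N_D)=0$, and
$H^0(N_D)\to H^0(\kt^1)$ is onto. As $D$ is a local complete intersection, the
Hilbert scheme is smooth at $D$.

Take a one-parameter deformation of $D$ whose tangent vector lifts $\sigma$. Its
total space is smooth at the points where $\sigma$ generates $\kt^1$. So its
general fibre $D'$ is generically reduced, hence reduced. The curve $D'$ has
embedding dimension $\leq2$ everywhere, and $H^1(\ko_{D'}(1))=0$. Its sheaf
$\kt^1$ has finite length and is generated by one section. The same construction
gives a deformation of $D'$ with smooth total space, hence with smooth general
fibre. So the component of the Hilbert scheme through $D$ contains smooth curves.
They are connected, because $h^0(\ko_D)=1$ for a $1$-connected divisor
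\cite[II.12]{BHPV}.

If $D$ is a Kodaira cycle, $\ko_B(D)$ has degree $0$ on each component, so
$\sigma$ vanishes nowhere on $B$. After changing $\sigma$ at the isolated points
of the support of $\kt^1$, it generates $\kt^1$ everywhere. The first deformation
then has a smooth total space near $D$.
\end{proof}

\subsection{Multiples of Kodaira cycles}

The next proof is Mukai's dimension count \cite{Mu}, carried out on an auxiliary
surface.

\begin{prop}\label{kodaira}
Let $A$ be a Kodaira cycle and $F$ a stable sheaf of cycle $mA$. Then $m$ and
$\chi(F)$ are coprime.
\end{prop}

\begin{proof}
By \ref{restr}, $F$ is a simple $\ko_A$-module. A simple vector bundle on a
smooth elliptic curve has coprime rank and degree \cite{At}. So we may assume
that the scheme $A$ is singular.

By \ref{smooth}, $A$ is a non-multiple fibre of a relatively minimal projective
elliptic surface $S'$. After a base change of degree $24$, unramified at this
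fibre, $S'$ has at least $24$ singular fibres. So $\chi(\ko_{S'})\geq2$. By the
canonical bundle formula \cite[V.12]{BHPV}, $S'$ then has a holomorphic $2$-form
without zeros on $A$.

View $F$ as a sheaf on $S'$. The map $H^0(K_{S'})\to\Hom(F,F(K_{S'}))\simeq\C$ is
onto. Its dual, the trace $\Ext^2(F,F)\to H^2(\ko_{S'})$, is therefore injective.
This implies that the deformations of $F$ are unobstructed (\cite{Mu},
\cite[\S7]{BF}). By (\ref{RR}) they form a germ of dimension $2$.

A small deformation of $F$ is pure and simple, and its cycle is numerically
equivalent to $mA$. So its cycle is $m$ times a single fibre. It is a module over
that fibre, since a local parameter of the base acts on it as a nilpotent
endomorphism. By \ref{yuan}, the deformations of cycle $mA$ form a set of
dimension $\leq1$. Hence $F$ deforms to a simple bundle of rank $m$ and degree
$\chi(F)$ on a smooth fibre.
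\end{proof}

\subsection{Smoothing one component}

The following lemma serves only to treat multiple components which are singular
rational curves.

\begin{lem}\label{partial}
Let $Y=C+Z\subset S$, where $C$ is integral and $Z\geq0$ does not contain $C$.
Let $F_1,\ldots,F_m$ be pure $\ko_Y$-modules with $m_C(F_j)=1$. There is a flat
projective deformation $\ky$ of $Y$ over $R$ to which all the $F_j$ extend
flatly, and which is the union of $Z\times\Spec R$ and of a flat deformation of
$C$ with smooth generic fibre.
\end{lem}

\begin{proof}
Let $\Sigma$ be the singular set of $C$. Choose an affine open set
$U=\Spec\Lambda$ of $S$ containing $\Sigma$, on which $C$ and $Z$ have equations
$f$ and $g$, and such that $U\cap C\cap Z\subset\Sigma$. Deform $Y\cap U$ by the
equation $(f-t)g=0$, and deform $Y\setminus\Sigma$ trivially. The overlap is the
disjoint union of an open subset of $Z$ and of a smooth affine open subset of
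$C$. Modulo $t^n$ the first deformation is trivial on both, compatibly with $n$.
So the two deformations glue to a formal one, which is algebraizable since ample
line bundles lift. The resulting deformation of $C$ has a regular total space,
hence a smooth generic fibre.

For $F=F_j$, consider on $U$ the sequence $0\to G\to F\to I\to0$, where $G$ is a
module on $Z$ and $I$ is torsion free of rank one on $C$. Then $I$ is isomorphic
to the ideal in $C\cap U$ of a subscheme $T$ of finite length $l$. In the smooth
variety $U^{[l]}\times\C$, the pairs $(T',t)$ with $T'\subset\{f=t\}$ are defined
by $l$ equations. This locus has dimension $\geq l+1$ at every point, while its
fibre over $t=0$ has dimension $l$ \cite{AIK}. So after a base change $t=s^e$,
which we take to be the same for all $j$, the module $I$ extends to a
$\C[[s]]$-flat module $\mathcal I$ over $\Lambda[[s]]/(f-t)$.

Like $I$ over $\Lambda$, the module $\mathcal I$ has projective dimension one
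over $\Lambda[[s]]$. Hence
\[\Ext^1_{\Lambda[[s]]}(\mathcal I,G[[s]])\to\Ext^1_\Lambda(I,G)\]
is onto. We obtain a flat deformation of $F_{|U}$ killed by $(f-t)g$. Modulo
$s^n$ it is trivial on the overlap. Indeed it is the trivial deformation of $G$
on one part, and a deformation of a line bundle on a smooth affine curve on the
other. We glue it to the trivial deformation over $Y\setminus\Sigma$, apply
Grothendieck's existence theorem, and rename $s$ as $t$.
\end{proof}

\section{Existence criteria for (semi-)stable sheaves}

\subsection{A general sufficient condition}

We improve an unstable sheaf by reassembling its two pieces in the opposite
order. This is a classical device for vector bundles (cf.\ \cite{Ma}).

\begin{lem}\label{reverse}
Let $F$ be a sheaf, and let $0\to F^-\to F'\to F^+\to0$ be a non-split extension.
Then $(h(F'),|F'^+|)<(h(F),|F^+|)$ in the lexicographic order.
\end{lem}

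\begin{proof}
Let $G=F'^+$, and let $\bar G$ be its image in $F^+$. Then
$h(F')=\theta(G\cap F^-)+\theta(\bar G)\leq h(F)$. If equality holds, then
$G\cap F^-=0$ and $\theta(\bar G)=\theta(F^+)$. If moreover $|G|=|F^+|$, then
$\bar G$ and $F^+$ have the same cycle and the same Euler characteristic. So they
are equal, and $G$ splits the extension.
\end{proof}

In any non-empty class of sheaves of given cycle, the pair $(h(F),|F^+|)$ attains
a minimum. The next lemma provides extensions when (\ref{RR}) does not.

\begin{lem}\label{genus}
Let $F$ be a sheaf on a projective curve $Y$. If the supports of $F^+$ and $F^-$
have a common component $C$ of positive geometric genus, then
$\Ext^1_{\ko_Y}(F^+,F^-)\neq0$.
\end{lem}

\begin{proof}
Put $\mathcal H=\HHom(F^+,F^-)$. Two non-zero modules of finite length over a
local ring have a non-zero homomorphism between them, so $m_C(\mathcal H)>0$.
Since $H^1(\mathcal H)\subset\Ext^1_{\ko_Y}(F^+,F^-)$, it suffices to prove
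$\chi(\mathcal H)<0$.

There is $\epsilon>0$ such that $\theta(G)\leq-\epsilon|G|$ for all
$G\subset F^-$. Fix an integer $N>1/\epsilon$. The group $\Pic^0(Y)$ maps onto
the Jacobian of the normalization of $C$, with connected, hence divisible,
kernel. So there is a line bundle $\tau$ of order $N$ on $Y$ whose image in this
Jacobian has order $N$. Let $\rho:\tilde Y\to Y$ be the corresponding cyclic
\'etale cover. The curve $\tilde C=\rho^{-1}(C)$ is irreducible.

For a sheaf $G$ on $\tilde Y$, put $\tilde\theta(G)=\theta(\rho_*G)$ and
$\|G\|=|\rho_*G|$. We have $\rho_*\rho^*F^\pm=\bigoplus_jF^\pm\otimes\tau^j$.
Therefore the quotients of $\rho^*F^+$ have $\tilde\theta\geq0$, and the
subsheaves $G$ of $\rho^*F^-$ have $\tilde\theta(G)\leq-\epsilon\|G\|$.

Let $L$ be a line bundle on $\tilde Y$ of degree $1$ on $\tilde C$ and $0$ on the
other components. Suppose $\chi(\mathcal H)\geq0$. Then
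$\chi(\rho^*\mathcal H\otimes L)=N\chi(\mathcal H)+m_C(\mathcal H)>0$. So there
is a non-zero map $\rho^*F^+\to\rho^*F^-\otimes L$. Its image $G$ satisfies
\[0\leq\tilde\theta(G)=\tilde\theta(G\otimes L^{-1})+m_{\tilde C}(G)
\leq-\epsilon\|G\|+\frac{\|G\|}N<0 ,\]
a contradiction.
\end{proof}

\begin{thm}\label{general}
Suppose that $D_1\cdot D_2>0$ for every decomposition $D=D_1+D_2$ without a
common component of positive geometric genus. Then $M_q(D)\neq\emptyset$ whenever
$q(D)\in\Z$.
\end{thm}

\begin{proof}
There are pure sheaves of cycle $D$ with $\theta=0$, for instance direct sums of
line bundles on the components. Choose one, $F$, with $(h(F),|F^+|)$ minimal.
Suppose $h(F)>0$. Then $D=[F^+]+[F^-]$ is a decomposition. If it has a common
component of positive geometric genus, then $\Ext^1(F^+,F^-)\neq0$ by
\ref{genus}. Otherwise $\dim\Ext^1(F^+,F^-)\geq[F^+]\cdot[F^-]>0$ by (\ref{RR}).
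In both cases \ref{reverse} contradicts the choice of $F$.
\end{proof}

\subsection{The case of semi-stable sheaves}

\begin{prop}\label{weak}
If $D$ is weakly connected and satisfies {\rm(H1)}, then $M_q(D)\neq\emptyset$
whenever $q(D)\in\Z$.
\end{prop}

\begin{proof}
We use induction on $D$. If no multiple component is a singular rational curve,
\ref{general} applies. Otherwise let $C$ be such a component, of multiplicity
$m$, and write $D=D_1+\cdots+D_m$ as in \ref{pieces}. Choose integers $\chi_j$
with sum $q(D)$. Let $q_j$ be the parameter which agrees with $q$ on the integral
curves other than $C$ and satisfies $q_j(D_j)=\chi_j$. By induction there is a
$q_j$-semi-stable sheaf $F_j$ of cycle $D_j$.

Apply \ref{partial} with $Z=D-mC$. On the geometric generic fibre $Y'$, the curve
$C$ is replaced by a smooth connected curve $C'$ of genus $p(C)\geq1$. By
\ref{special}, the $F_j$ become $q_j$-semi-stable sheaves $F'_j$. The ground
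field of $Y'$ is isomorphic to $\C$, so our lemmas apply to $Y'$. Consider the
following property of a pure sheaf on $Y'$, where $\theta$ is defined by $q$:
\begin{itemize}
\item[$(*)$] its subsheaves with $m_{C'}=0$ have $\theta\leq0$, and its quotients
with $m_{C'}=0$ have $\theta\geq0$.
\end{itemize}
This property holds for the $F'_j$, is preserved by extensions, and passes from
$F$ to $F^+$ and $F^-$.

Among the sheaves satisfying $(*)$, with the cycle and Euler characteristic of
$\bigoplus F'_j$, choose $F$ with $(h(F),|F^+|)$ minimal. If $h(F)>0$, then
$\theta(F^+)>0>\theta(F^-)$. By $(*)$, the supports of $F^+$ and $F^-$ both
contain $C'$, and \ref{genus} and \ref{reverse} give a contradiction. So $F$ is
$q$-semi-stable, and we conclude by \ref{special}.
\end{proof}

\begin{thm}\label{theoA}
Let $D$ satisfy {\rm(H1)}. Then $M_q(D)\neq\emptyset$ if and only if $D$ is a sum
of $q$-roots.
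\end{thm}

\begin{proof}
Necessity is \ref{necess}. For sufficiency we may assume that $D$ is a $q$-root,
and we argue by induction on $D$, for all $q$.

If $D$ is not fundamental, then $D=D'+aC$, where $C$ is a $(-2)$-curve, $a>0$ and
$D'=s_C(D)$ is a root. If $q(C)\notin\Z$, we apply \ref{reflect}. If
$q(C)\in\Z$, we add $a$ copies of $\ko_C(q(C)-1)$ to a $q$-semi-stable sheaf of
cycle $D'$.

Let $D$ be fundamental. By \ref{weak} we may assume that there is a decomposition
with $D_1\cdot D_2\leq0$ whose common components are smooth and rational. By (H1)
and condition (b) of \ref{intro2}, these components satisfy
$K\cdot C\leq0\leq D\cdot C$. Formula (\ref{zar}) then shows that every component
is common, and that $D=mA$ with $m\geq2$ and $A$ indivisible of fibre type. By
condition (c), $A$ is a Kodaira cycle. It is a limit of smooth elliptic curves by
\ref{smooth}. These carry semi-stable bundles of every rank and degree \cite{At},
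and we conclude by \ref{special}.
\end{proof}

\begin{cor}\label{weyl}
Let $D$ be a root satisfying {\rm(H1)}, and let $C\neq D$ be a $(-2)$-curve. Then
$s_C(D)$ is a root.
\end{cor}

\begin{proof}
Choose $q$ positive on the components of $D$, with $q(D)=1$ and $q(C)\notin\Z$.
There is a $q$-semi-stable sheaf of cycle $D$, and it is necessarily stable.
Apply \ref{reflect} and \ref{necess}.
\end{proof}

So under (H1) the reflections in the test of \ref{intro2} may be chosen in any
order.

\subsection{The case of stable sheaves}

We begin with the most delicate non-existence statement. It corresponds to the
case treated for quivers in \cite[Theorem 9.1]{CB}.

\begin{lem}\label{section}
Let $A$ be of fibre type with $q(A)\in\Z$, and let $D\geq A$ satisfy
$D\cdot A=1$. Suppose that $K\cdot C\leq0\leq D\cdot C$ for all components $C$ of
$A$, and that none of them is a $(-1)$-curve orthogonal to $D$. Then there is no
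$q$-stable sheaf of cycle $D$.
\end{lem}

\begin{proof}
Suppose that $F$ is such a sheaf. The cycle $Z=[F_{|A}]$ is non-zero and
$A\cdot(D-Z)=1$. By \ref{restr}, we get a contradiction as soon as $Z$ is an
integer multiple of $A$.

There is a unique component $\Gamma$ of $A$ with $D\cdot\Gamma>0$, and it has
multiplicity one in $A$. If $A=\Gamma$ we are done. Otherwise all the components
have negative square, and those of $A_0=A-\Gamma$ are $(-2)$-curves. As
$\Gamma^2=A_0^2$ is even, $\Gamma$ is a $(-2)$-curve too. So $A$ is a Kodaira
cycle, and $A_0$ is the highest root of a Dynkin diagram.

\emph{Step 1. Normalization of $q$.} The reflections $s_C$, $C\leq A_0$, fix $A$
and $D$. The existence of $F$ is preserved when $q$ is replaced by $q\circ s_C$.
This follows from \ref{reflect} if $q(C)\notin\Z$, and by twisting otherwise.
Together with twists, these operations realize the affine Weyl group of the
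diagram. So we can move $q$ into a chosen closed alcove. After a last twist on
$\Gamma$, we have
\[q(C)\leq0\ \text{ for }C\leq A_0,\qquad q(A_0)\geq-1,\qquad q(A)=0 .\]

\emph{Step 2. A complete family of semi-stable sheaves.} Let $x\in\Gamma$ be a
smooth point of $A$. Put $V=\ko_A(x)$, and $G_y=\mm_yV$ for $y\in A$. Then
$\theta(G_y)=0$. We claim that $G_y$ is semi-stable.

Let $A=W+W'$ be a decomposition. Every subsheaf of $V$ of cycle $W$ is contained
in $V_W=\ker(V\to V_{|W'})$. We have $\chi(\ko_{W'})=-W'^2/2\geq1$. If
$\Gamma\leq W'$, then $\chi(V_W)\leq-1$ and $q(W)\geq q(A_0)\geq-1$. If
$\Gamma\leq W$, then $\chi(V_W)\leq0$ and $q(W)=-q(W')\geq0$. In both cases
$\theta(V_W)\leq0$, which proves the claim.

The sheaves $G_y(-K)$ are semi-stable too. Since $F$ is stable and $D>A$, we have
$\Hom(F,G_y)=\Hom(G_y(-K),F)=0$. By (\ref{RR}),
\begin{equation}\label{fibre}
\RHom(F,G_y)\simeq\C[-1]\qquad\text{for all }y\in A .
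\end{equation}

\emph{Step 3.} Let $P=[P_1\to P_0]$ be the restriction to $A$ of a locally free
resolution of $F$. It has rank $0$ and determinant $\ko_A(D)$. On $A\times A$,
tensor the sequence $0\to\mathcal I_\Delta\to\ko\to\ko_\Delta\to0$ of the
diagonal with $p_2^*(P^\vee\otimes V)$, and apply $Rp_{1*}$. By (\ref{fibre}) and
base change, we get an exact triangle
\[M[-1]\to\RHom(F,V)\otimes\ko_A\to P^\vee\otimes V ,\]
where $M$ is a line bundle on $A$. Taking determinants gives $M\simeq\ko_A(-D)$.
Taking cohomology gives an exact sequence
\[\ko_A(-D)\xrightarrow{\ u\ }\Ext^1(F,V)\otimes\ko_A\to
\coker(P_0^\vee\to P_1^\vee)\otimes V\to0 .\]
The last sheaf has cycle $Z$. Indeed, over the Artinian Gorenstein rings at the
generic points of $A$, a square matrix and its transpose have cokernels of the
same length.

It remains to see that $u$ is zero or injective. Suppose that a non-zero section
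of $\ko_A(D)$ is a zero divisor, and let $W'$ be the largest subdivisor on which
it vanishes. Then $A=W+W'$ is a decomposition, and $\ko_W(D-W')$ has a section
with finitely many zeros. So $W\cdot W'\leq D\cdot W\leq1$, whereas $A$ is
$2$-connected. Thus $u$ is zero or injective, and $Z$ is a multiple of $A$.
\end{proof}

\begin{prop}\label{twoconn}
Let $D$ be dominant and the cycle of a $q$-stable sheaf. Then
$D_1\cdot D_2\geq2$ for every decomposition $D=D_1+D_2$ with $q(D_1)\in\Z$.
\end{prop}

\begin{proof}
Take a counterexample, on any surface, with the smallest number of components.
Note that $q(D_2)\in\Z$.

Suppose that $D$ is not $1$-connected. By \ref{conn} and \ref{ratfibre}, $D=mA$
with $A$ a Kodaira cycle. Then $D_1\cdot D_2=-D_1^2$ is even and $\geq 0$, hence
zero. So $D_1=kA$ with $0<k<m$, and $kq(D)/m\in\Z$. This contradicts
\ref{kodaira}. Thus $D$ is $1$-connected and $D_1\cdot D_2=1$.

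Suppose that a component $E$ is a $(-1)$-curve orthogonal to $D$, and let $\pi$
be its contraction. The divisor $\bar D=\pi_*D$ is dominant, and by \ref{down} it
is the cycle of a $(q\circ\pi^*)$-stable sheaf. Write $D_1=\pi^*\bar D_1+aE$ and
$D_2=\pi^*\bar D_2-aE$, so that $\bar D_1\cdot\bar D_2=1-a^2$. If $a=0$, we have
a smaller counterexample. If some $\bar D_i$ is zero, then $D_i=E$ and
$q(E)\in\Z$, contrary to \ref{down}. In the remaining case $\bar D$ is not
$1$-connected. By \ref{conn} it is divisible and of square zero, and so is
$D=\pi^*\bar D$. This is impossible since $D$ is $1$-connected. So there is no
such $E$.

If $D_1$ and $D_2$ have no common component, \ref{restr} with $A=Z=D_1$ gives a
contradiction. So \ref{classif} applies, and its case (a) is excluded by
\ref{section}.

There remains the case $D=2A$, $A^2=1$, $q(A)\in\Z$. There is a unique component
$\Gamma$ with $A\cdot\Gamma>0$. It has multiplicity one in $A$, and the other
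components are $(-2)$-curves. The number $K\cdot\Gamma=K\cdot A$ is odd, hence
negative. Let $\pi$ be the blow-up of a smooth point of $A$ lying on $\Gamma$,
with exceptional curve $E$. The divisor $A'=\pi^*A-E$ is indivisible and of fibre
type, and the canonical class has degree $\leq0$ on its components. The parameter
$q'=q\circ\pi_*$ satisfies $q'(A')\in\Z$ and $q'(E)=0$. By \ref{up} there is a
$q'$-stable sheaf of cycle $2A'+jE$, with $0\leq j\leq2$. But $j=2$ is excluded
by \ref{down}, $j=1$ by \ref{section}, and $j=0$ by \ref{ratfibre} and
\ref{kodaira}.
\end{proof}

\begin{thm}\label{theoB}
Let $D$ satisfy {\rm(H2)}. The following conditions are equivalent.
\begin{itemize}
\item[(i)] There is a $q$-stable sheaf of cycle $D$.
\item[(ii)] $D$ is a $q$-root, and $D_1\cdot D_2\geq2$ for every decomposition
$D=D_1+D_2$ in which $D_1$ and $D_2$ are sums of $q$-roots.
\item[(iii)] $D$ is a $q$-root, and $p(D)>\sum p(D_j)$ for every decomposition
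$D=D_1+\cdots+D_s$ into $q$-roots.
\end{itemize}
When they hold, $\dim M^s_q(D)=p(D)$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By \ref{necess}, $D$ is a $q$-root. If it is fundamental,
we apply \ref{twoconn}. Otherwise there is a $(-2)$-curve $C$ with $D\cdot C<0$
and $q(C)\notin\Z$. Put $q'=q\circ s_C$. By \ref{reflect} and \ref{theoA},
$s_C(D)$ satisfies (i) for $q'$, and the $s_C(D_i)$ are sums of $q'$-roots. We
conclude by induction on $D$.

(ii)$\Rightarrow$(iii). We have
\[p(D)-\sum_jp(D_j)=\frac12\sum_jD_j\cdot(D-D_j)-(s-1)\geq1 .\]

(iii)$\Rightarrow$(i), with the dimension. We use induction on $D$. If $D$ is not
fundamental, write $D=D'+aC$, where $a>0$ and $D'=s_C(D)$ is a root. Since
$p(D')=p(D)$ and $p(C)=0$, condition (iii) forces $q(C)\notin\Z$. By \ref{weyl},
$D'$ satisfies (iii) for $q\circ s_C$. We conclude by \ref{reflect}. The
equivalence used there is a Fourier--Mukai transform, so it also preserves the
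dimension of the moduli space.

Let $D$ be fundamental, hence dominant. We first show that
$\dim M_q(D)\geq p(D)$. If $D$ is $1$-connected, we apply \ref{smooth}, and then
\ref{special} to line bundles on the smoothing. Otherwise $D=mA$ with $A$ a
Kodaira cycle, by \ref{conn}. Let $e=\gcd(m,q(D))$. Then $D$ is the sum of $e$
copies of the $q$-root $(m/e)A$. All these divisors have arithmetic genus $1$, so
(iii) gives $e=1$. On an elliptic curve, the stable bundles of given coprime rank
and degree form a curve \cite{At}. So \ref{smooth} and \ref{special}, applied to
$A$, give $\dim M_q(D)\geq1=p(D)$.

Every point of $M_q(D)\setminus M_q^s(D)$ is represented by a direct sum of at
least two stable sheaves, whose cycles are $q$-roots. So this set is covered by
the images of finitely many products $\prod_jM^s_q(D_j)$. By \ref{yuan} and
(iii), they have dimension at most $\sum p(D_j)<p(D)$. Therefore $M^s_q(D)$ is
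non-empty, of dimension at least $p(D)$. Equality follows from \ref{yuan}.
\end{proof}

Combining this with \ref{twoconn} gives a simpler statement in the fundamental
case.

\begin{cor}\label{fund}
Let $D$ be fundamental and satisfy {\rm(H2)}, and let $q(D)\in\Z$. There is a
$q$-stable sheaf of cycle $D$ if and only if $D_1\cdot D_2\geq2$ for every
decomposition $D=D_1+D_2$ with $q(D_1)\in\Z$.
\end{cor}

\subsection{Examples}\label{examples}

\subsubsection*{Nef divisors}
Suppose that $-K$ is nef, and let $\beta$ be a nef class with $\beta^2>0$. Every
effective divisor of class $\beta$ is connected, by the Hodge index theorem,
hence fundamental. So the support morphism is surjective for all $H$ and $\chi$.
By \ref{conn} and \ref{fund}, the fibre over $D$ contains no stable sheaf exactly
when there is a decomposition $D=D_1+D_2$ such that $D_1\cdot D_2=1$ and
$\chi\,(H\cdot D_1)/(H\cdot D)$ is an integer.

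\subsubsection*{Multiple curves}
Let $C$ be an integral curve with $K\cdot C\leq0<C^2$, and let $n\geq2$. There is
a stable sheaf of cycle $nC$ and Euler characteristic $\chi$, except when $n=2$,
$C^2=1$ and $\chi$ is even.

On the other hand, let $C$ be smooth of genus $\geq2$ with $C^2\leq1$, and take
$q=0$. There are stable bundles of rank $2$ with $\chi=0$ on $C$, although $2C$
does not satisfy condition (ii) of \ref{theoB}. So (H1) is not enough in Theorem
B.

\subsubsection*{Rational singularities}
Let $D$ be supported on the exceptional set of a resolution of a rational surface
singularity. Then $\chi(\ko_Z)\geq1$ for $0<Z\leq D$ \cite{Art}. We claim that
$M_q(D)\neq\emptyset$ for all $q$ with $q(D)\in\Z$ if and only if $p(D)=0$.

If $p(D)=0$, then $D_1\cdot D_2=\chi(\ko_{D_1})+\chi(\ko_{D_2})-1\geq1$ for every
decomposition, and \ref{general} applies. Conversely, let $F$ be semi-stable of
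cycle $D$ with $\chi(F)=1$, for some ample divisor. A non-zero section generates
a subsheaf $\ko_Z$, and $1\leq\chi(\ko_Z)\leq q(Z)\leq1$. So $Z=D$ and $p(D)=0$.

\subsubsection*{A double $(-3)$-curve}
Let $D=2C_0+C_1+C_2+C_3$, where $C_0$ is a $(-3)$-curve and $C_1,C_2,C_3$ are
disjoint $(-2)$-curves with $C_0\cdot C_i=1$. This configuration exists on a
blow-up of $\PP^1\times\PP^1$, and it contracts to a rational singularity. The
divisor $D$ is fundamental and $p(D)=-1$. By the previous example, no sheaf of
cycle $D$ with $\chi=1$ is semi-stable, for any polarization. So Theorem A fails
for $D$.

Now take $\chi=3$ and an ample divisor having the same degree on the four curves,
so that $q(C_i)=3/5$ for all $i$. Consider the extension
\[0\to\ko_{C_0}(-1)\otimes\C^2\to F\to
\ko_{C_1}\oplus\ko_{C_2}\oplus\ko_{C_3}\to0\]
defined by three pairwise independent vectors $v_i\in\C^2$. Let $G\subset F$ be a
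subsheaf with $0<[G]<D$, whose cycle contains $k$ of the curves $C_1,C_2,C_3$.
Let $G_0$ be its intersection with $\ko_{C_0}(-1)\otimes\C^2$. Then
$\chi(G)\leq\chi(G_0)+k'$, where $k'\leq k$ counts those $C_i\leq[G]$, $i\geq1$,
for which $v_i$ comes from the fibre of $G_0$ at $C_0\cap C_i$.

If $G_0=0$, then $\chi(G)\leq0$. If $G_0\simeq\ko_{C_0}(-1)$, then
$\chi(G)\leq\min(1,k)$. If $G_0$ is a line bundle of lower degree, then
$\chi(G)\leq k-1$. If $G_0$ has rank $2$, then $\chi(G)\leq k\leq2$. In all cases
$\chi(G)\leq|G|/2$, so $F$ is stable. Thus $D$ is the cycle of a stable sheaf for
$\chi=3$ and not for $\chi=1$, although in both cases no subdivisor $0<Z<D$ has
$q(Z)\in\Z$.

\end{document}
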